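\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tM}{\widetilde M}
\newcommand{\hs}[1]{\|#1\|_{2,h}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A sharp double logarithmic resolvent estimate\\ for damped waves in domains with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a closed manifold, L\'eautaud proved that the resolvent of the damped wave operator grows at least like $\log|s|$ on the imaginary axis as soon as the Geometric Control Condition fails. We find the corresponding threshold in the presence of a boundary, and it is different. If geodesics have finite order contact with the boundary, a single undamped ray forces growth at least $\log\log|s|$. This is optimal: we exhibit a smooth planar domain and a smooth damping for which the growth is exactly $\log\log|s|$. The lower bound also holds for the cut-off resolvent outside trapping obstacles. The proofs use $(i)$ H\"older continuity of the generalized geodesic flow; $(ii)$ a construction of quasimodes in Hilbert--Schmidt norm, which needs no parametrix at glancing points; and $(iii)$ a study of waves along a ray that grazes discs on both sides.
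\end{abstract}

\noindent\textbf{Keywords:} damped waves, geometric control, resolvent estimates, glancing rays, billiards.

\tableofcontents

\section{Introduction and main results}

\subsection{Undamped rays and growth of the resolvent}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge2$ with boundary, and let $b\ge0$ be continuous and not identically zero. The damped wave equation
\[
\partial_t^2u-\Delta u+b\,\partial_tu=0,\qquad u|_{\partial M}=0,
\]
defines a contraction semigroup on $H^1_0\times L^2$, with generator $\A(u,v)=(v,\Delta u-bv)$. By unique continuation $\A$ has no spectrum on $i\R$, and we set
\[
\mathsf R(s)=\|(is-\A)^{-1}\|_{\mathcal L(H^1_0\times L^2)},\qquad s\in\R .
\]
The energy decays uniformly exponentially exactly when $\mathsf R$ is bounded. Bardos, Lebeau and Rauch \cite{BLR} proved this decay under the Geometric Control Condition (GCC), which asks that every generalized geodesic meet $\{b>0\}$. When geodesics have finite order contact with $\partial M$, the condition is also necessary \cite{BLR,BG}. An undamped ray therefore makes $\mathsf R$ unbounded, and one may ask how slowly $\mathsf R$ can then grow.

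For $\partial M=\emptyset$ and H\"older continuous $b$, L\'eautaud \cite{Le} showed that the answer is $\log|s|$. His argument adapts that of Bony, Burq and Ramond \cite{BBR} for Schr\"odinger operators. The logarithm is the Ehrenfest time, during which a wave packet can follow a trajectory of a smooth flow. With a boundary the flow is not even Lipschitz, because of rays tangent to $\partial M$. We show that this changes the answer.

\subsection{The optimal lower bound with a boundary}

A \emph{glancing point} is a unit covector tangent to $\partial M$. Let $f$ be the second fundamental form of $\partial M$, viewed as a function of glancing points, with the sign that makes it positive for a Euclidean ball. A glancing point has \emph{finite order} if $f$ does not vanish to infinite order there along the geodesic flow of $\partial M$. In a bounded Euclidean domain with analytic boundary, every glancing point has finite order.

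Given a generalized geodesic $(\gamma(t))_{t\ge0}$, let $\K$ be the closure of its trajectory in phase space. We consider two hypotheses:
\begin{itemize}
\item[(H1)] every glancing point in $\K$ has finite order;
\item[(H2)] $f>0$ at every glancing point in $\K$.
\end{itemize}
The second is stronger. It holds, for instance, in smooth convex domains with positive curvature.

\begin{theorem}\label{t:lower}
Assume that $b$ vanishes along a generalized geodesic $\gamma$ satisfying (H1). Assume also that $b$ is H\"older continuous, or merely has modulus of continuity $O(1/\log\log(1/\eps))$. Then there is $c>0$ such that, for all large $\lambda$,
\[
\sup_{\lambda\le s\le2\lambda}\mathsf R(s)\ge c\log\log\lambda .
\]
If (H2) holds and $b$ has modulus of continuity $O(1/\log(1/\eps))$, the right-hand side can be replaced by $c\log\lambda$.
\end{theorem}

The double logarithm cannot be improved. In particular, the theorem of \cite{Le} is false on manifolds with boundary.

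\begin{theorem}\label{t:example}
There are a smooth domain $M\subset\R^2$, obtained by removing two discs from a convex domain, and a function $b\in C^\infty(M;\R_+)$ with the following properties. The function $b$ vanishes near a periodic ray satisfying (H1), so that GCC fails, and for all large $\lambda$
\[
c\log\log\lambda\le\sup_{\lambda\le s\le2\lambda}\mathsf R(s)\le C\log\log\lambda .
\]
\end{theorem}

The undamped ray bounces between two parallel walls and grazes the two discs, one on each side. A nearby ray that hits a disc at depth $\delta$ is deflected by an angle of order $\sqrt\delta$. Starting from the scale of the wavelength, it takes only $\log\log\lambda$ square roots to reach the macroscopic scale. By \cite{BD}, solutions with data in $D(\A)$ decay in this example at the rate $e^{-ct/\log t}$. A logarithmic resolvent bound would give $e^{-c\sqrt t}$.

\subsection{Quasimodes and trapping obstacles}

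Theorem~\ref{t:lower} comes from a statement in which the damping plays no role.

\begin{theorem}\label{t:quasi}
Let $\gamma$ satisfy (H1). For every large $\lambda$ there are $s\in[\lambda,2\lambda]$ and a nonzero $u\in C^\infty(M)$, vanishing on $\partial M$, such that
\[
\|(\Delta+s^2)u\|_{L^2}\le\frac{Cs}{\log\log\lambda}\|u\|_{L^2}.
\]
The function $u$ is supported within distance $\exp(-(\log\lambda)^{1/5})$ of the projection of $\K$. Under (H2), one can replace $\log\log\lambda$ by $\log\lambda$, and this distance by $\lambda^{-c}$ for some $c>0$.
\end{theorem}

This gives a counterpart of the theorem of \cite{BBR} for obstacles.

\begin{corollary}\label{c:obstacle}
Let $\mathcal O\subset\R^n$ be compact, with smooth boundary and connected complement, and with all glancing points of finite order. Assume that some generalized ray outside $\mathcal O$ remains bounded for $t\ge0$. Let $R(s)$ be the outgoing Dirichlet resolvent, and let $\chi\in C_c^\infty(\R^n)$ equal one near the convex hull of $\mathcal O$. Then, for all large $\lambda$,
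\[
\sup_{\lambda\le s\le2\lambda}s\,\|\chi R(s)\chi\|_{\mathcal L(L^2)}\ge c\log\log\lambda .
\]
\end{corollary}

We do not treat contact of infinite order, where generalized geodesics may branch. Optimality is proved here for damped waves in dimension two, and we make no claim about optimality in Corollary~\ref{c:obstacle}.

\subsection{Known resolvent estimates}

\paragraph{Closed manifolds.} Logarithmic upper bounds hold for a hyperbolic undamped orbit \cite{Ch}, under a pressure condition \cite{Sc}, and for every nontrivial smooth damping on a negatively curved surface \cite{DJN}. They match the lower bound of \cite{Le}. On flat tori the growth is polynomial \cite{AL}. See \cite{Sh} for recent work on rough dampings, and \cite{Le} for a survey.

\paragraph{Domains with boundary.} The growth is always at most exponential \cite{Leb}. The converse to GCC in \cite{BG} is obtained with defect measures and gives no rate. For obstacles, a logarithmic upper bound holds outside strictly convex bodies under Ikawa's conditions \cite{Ik,Bu}, where trapped rays do not graze. For nonsmooth obstacles the growth can be arbitrarily fast \cite{CS}. We know of no earlier quantitative lower bound that covers grazing trapped rays in general, and of no earlier example of a damped wave resolvent that is unbounded but grows more slowly than $\log|s|$.

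\paragraph{Grazing in billiards.} The square root singularity of dispersing billiards is classical \cite{CM}. The effect of nearly tangent orbits on the spectrum of the Sinai billiard is studied in the physics literature \cite{PSSU}.

\subsection{Plan of the paper, ideas of proofs}

Section~\ref{s:flow} shows that the broken geodesic flow is H\"older continuous near glancing points of finite order, and Lipschitz with a polynomial constant away from them. The difficulty is that a ray may reflect arbitrarily many times in a bounded time. We control these reflections with an adiabatic invariant, in the spirit of Lazutkin \cite{La}, allowing the curvature to degenerate.

Section~\ref{s:quasi} proves the lower bounds. As in \cite{BBR,Le}, the quasimode comes from following the undamped ray for a long time. Here we follow a small ball of transversal rays rather than a coherent state, and estimate all errors in Hilbert--Schmidt norm. Averaging is also what makes singular rays negligible in quantum ergodicity for billiards \cite{GL,ZZ}.

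Section~\ref{s:example} proves Theorem~\ref{t:example}. We reduce the equation to a product of scattering operators of discs, as in \cite{Be}. We then show that a wave surviving $C\log\log\lambda$ factors must be so well collimated that the discs act on it as knife edges. An uncertainty principle for three half-lines, proved in the appendix, then forces a definite loss of energy.

\section{The broken flow near glancing points}\label{s:flow}

\subsection{The flow on the double}

Glue two copies of $M$ along $\partial M$, using the signed distance $x$ to the boundary as a smooth coordinate. This gives a closed manifold $\tM$ with a Lipschitz metric and a reflection $\iota$. Let $p=\frac12|\zeta|^2$ on $T^*\tM$; we only consider the region $\frac12\le|\zeta|\le2$. Near the boundary,
\[
p=\tfrac12\xi^2+r(|x|,w),\qquad w\in T^*\partial M,
\]
with $r$ smooth. The glancing set is $\G=\{x=\xi=0\}$.

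By a \emph{ray} we mean an integral curve of $H_p$ that does not meet $\G$. A ray crosses $\{x=0\}$ transversally, and its image in $T^*\tM/\iota$ is a broken geodesic of $M$. The flow $\varphi_t$ along rays is locally Lipschitz, piecewise smooth and volume preserving. We write $d$ for the distance in $T^*\tM/\iota$. Generalized geodesics are continuous curves in this quotient.

We have $f=\partial_xr(0,\cdot)$. Let $V$ be the Hamiltonian field of $r(0,\cdot)$ and put $f_i=V^if$. A glancing point has finite order when some $f_k$ is nonzero there. The equations of motion are
\begin{equation}\label{e:ode}
\dot x=\xi,\qquad \dot\xi=-f(w)\sgn x+\alpha(x,w),\qquad \dot w=V(w)+\beta(x,w),
\end{equation}
where $\alpha,\beta$ vanish at $x=0$ and are smooth up to $x=0$ on each side.

\begin{proposition}\label{p:flow}
Let $\K\subset T^*\tM$ be compact, and assume that all points of $\K\cap\G$ have finite order. There are a neighbourhood $\U$ of $\K$ and constants $T_0,\nu\in(0,1)$, $C_0\ge2$ such that the following hold for rays starting in $\U$ and for $|t|\le T_0$.
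\begin{itemize}
\item[(a)] Let $\phi\in(0,\frac12]$. If the ray from $\rho$ stays at distance at least $\phi$ from $\G$ up to time $t$, then $\varphi_t$ is defined and $\phi^{-C_0}$-Lipschitz on $B(\rho,\phi^{2C_0})$.
\item[(b)] Any two rays satisfy $d(\gamma_1(t),\gamma_2(t))\le C_0\,d(\gamma_1(0),\gamma_2(0))^\nu$.
\end{itemize}
\end{proposition}

\subsection{Splitting a ray into finitely many pieces}

Along a ray we write $f$ for $f(w(t))$. A time interval $I$ is a \emph{gallery} with constant $C$ if, on $I$,
\begin{equation}\label{e:gallery}
f>0,\qquad |\dot f|\le\frac{Cf}\tau,\qquad |\ddot f|\le\frac{Cf}{\tau^2},\qquad |x|\le Cf\tau^2,\qquad |\xi|\le Cf\tau,
\end{equation}
where $0<\tau\le1$ is of one of two kinds. Either $\tau$ is a constant at least $|I|$, or $\tau=|t-t_*|$ with $t_*\notin I$ and $f$ is monotone on $I$. A subinterval of a gallery is a gallery.

\begin{lemma}\label{l:split}
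Every glancing point of finite order has a neighbourhood $\mathcal V$, and constants $\ell,N,C$, with the following property. The time interval of any ray in $\mathcal V$ of duration at most $\ell$ is a union of at most $N$ intervals, each of which contains at most one crossing or is a gallery with constant $C$.
\end{lemma}

\begin{proof}
Let $k$ be the first index such that $f_k\ne0$ at the given point. Put $u_{-2}=x$, $u_{-1}=\xi$ and $u_i=f_i(w)$ for $i\ge0$. By \eqref{e:ode},
\begin{equation}\label{e:u}
\dot u_{-2}=u_{-1},\quad |\dot u_{-1}|\le|u_0|+C|x|,\quad \dot u_i=u_{i+1}+O(|x|)\ \ (i\ge0),
\end{equation}
and $\ddot f=u_2+O(|x|+|\xi|)$. We prove the following by induction on $j=-2,\dots,k$.

\emph{For every $B\ge1$ there are $\ell_0,N,C$ such that $I$ splits as stated whenever, for some $A>0$ and some $\ell$ with $|I|\le\ell\le\ell_0$, we have on $I$}
\begin{equation}\label{e:Pj}
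|u_j|\ge A/B,\qquad |u_i|\le BA\ell^{j-i}\quad(-2\le i\le k+2).
\end{equation}
The lemma is the case $j=k$, $A=1$: choose first $B$, then $\ell$, then $\mathcal V$.

If $j=-2$ or $j=-1$, then $x$ or $\dot x$ does not vanish, so there is at most one crossing. On any short interval where $f<0$ there is also at most one crossing. Indeed $\frac{d^2}{dt^2}|x|\ge-C|x|$ between crossings, and Sturm comparison keeps two zeros a fixed distance apart. If $j=0$ and $f>0$, then $I$ is a gallery with $\tau=\ell$.

Now let $j\ge1$; constants may depend on $B$. Let $t_*$ minimize
\[
m(t)=\sum_{i=-2}^{j-1}\big(|u_i(t)|/A\big)^{1/(j-i)}
\]
over $I$, and put $m_*=m(t_*)$. Then $0<m_*\le C\ell$. Set $\varrho=m_*+|t-t_*|$ and let $X$ be the supremum of $|x|$ between $t_*$ and $t$. Integrating \eqref{e:u} from $i=j-1$ downwards gives $|u_i|\le CA\varrho^{j-i}+C\varrho X$ for $-1\le i<j$. One more integration gives $X\le CA\varrho^{j+2}+C\varrho^2X$. For small $\ell$ we conclude that
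\begin{equation}\label{e:upper}
|u_i(t)|\le CA\varrho^{j-i}\qquad(-2\le i\le k+2),
\end{equation}
the cases $i\ge j$ being contained in \eqref{e:Pj}. Moreover, for $0\le i<j$,
\[
u_i(t)=\int_{t_*}^t\frac{(t-s)^{j-i-1}}{(j-i-1)!}\,u_j(s)\,ds+O\big(Am_*\varrho^{j-i-1}+A\varrho^{j+3}\big).
\]
Since $u_j$ has constant sign, the integral dominates when $\tau:=|t-t_*|\ge Km_*$, provided $K$ is large and $\ell$ is small. On each of the two intervals where $\tau\ge Km_*$, it follows that $|f|\asymp A\tau^j$ and that $f$ and $\dot f$ have constant signs. By \eqref{e:upper}, each of these intervals is a gallery if $f>0$. If $f<0$ it contains at most one crossing.

On the remaining interval $|t-t_*|\le Km_*$ we have $m(t)\ge m_*$, while $|\dot u_i|\le CAm_*^{j-i-1}$ for $i<j$. So this interval splits into boundedly many intervals of length at most $\ell'=\min(m_*,\ell)$, on each of which $|u_i|\ge cAm_*^{j-i}$ for one fixed $i<j$. By \eqref{e:upper}, each of them satisfies \eqref{e:Pj} with $(j,A,\ell)$ replaced by $(i,Am_*^{j-i},\ell')$ and with a new constant depending only on $B$. The induction hypothesis applies.
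\end{proof}

\subsection{Estimates in a gallery}

Let $(J,W)=(\delta x,\delta w)$ solve the linearization of \eqref{e:ode} along a ray. Then $J$ and $W$ are continuous, $|\ddot J|+|\dot W|\le C(|J|+|W|)$ between crossings, and
\begin{equation}\label{e:jump}
\dot J\ \text{ jumps by }\ -2fJ/|\xi|\ \text{ at a crossing.}
\end{equation}

\begin{lemma}\label{l:gallery}
Let $I$ be a gallery and $\phi=\min_I(|x|+|\xi|)\le\frac12$. Then:
\begin{itemize}
\item[(i)] the linearized flow between any two times of $I$ has norm at most $\phi^{-C}$;
\item[(ii)] $\max_I(|x|+|\xi|)\le C\phi^{1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\mu=-\dot f/(3f)$, so that $\mu=O(\tau^{-1})$ and $\dot\mu=O(\tau^{-2})$. Let $\sigma=\sgn x$, $\eta=\xi-\mu x$ and $Y=\dot J-\mu J$. Between crossings,
\[
\dot\eta=-f\sigma-\mu\eta+e_1,\qquad \dot Y=-\mu Y+e_2,
\]
with $e_1=O(|x|\tau^{-2})$ and $e_2=O(|J|\tau^{-2}+|W|)$. Define
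\[
E=\tfrac12\eta^2+f|x|,\qquad \mathsf A=\eta Y+f\sigma J,\qquad \mathsf D=2xY-\eta J .
\]
By \eqref{e:jump}, all three are continuous at crossings. Using $\dot f=-3\mu f$ we compute
\[
\dot E=-2\mu E+\eta e_1,\qquad
\dot{\mathsf A}=-2\mu\mathsf A+e_1Y+\eta e_2,\qquad
\dot{\mathsf D}=\mathsf A+2xe_2-e_1J,
\]
and we have the identities
\[
2EJ=2x\mathsf A-\eta\mathsf D,\qquad 2EY=\eta\mathsf A+f\sigma\mathsf D .
\]
Let $v=\sqrt E$. By \eqref{e:gallery} we have $v\le Cf\tau$. Hence $|\eta|\le2v$, $|x|\le v^2/f\le Cv\tau$ and $|e_1|\le Cv^2/(f\tau^2)$. Consider the norm
\[
Z=|\mathsf A|+|\mathsf D|/\tau+v|W|.
\]
The two identities give $v|J|\le C\tau Z$ and $v^2|Y|\le Cf\tau Z$. Therefore $|e_1Y|+|\eta e_2|\le CZ/\tau$ and $|xe_2|+|e_1J|\le CZ$, and we obtain
\begin{equation}\label{e:adiab}
|\dot E|\le CE/\tau,\qquad |\dot Z|\le CZ/\tau .
\end{equation}
Now $\phi\le|x|+|\xi|\le Cf\tau$ bounds $f$, $\tau$ and $v$ below by powers of $\phi$. So $\int_Idt/\tau\le C\log(1/\phi)$, and $Z$ is equivalent to $|J|+|\dot J|+|W|$ up to factors $\phi^{-C}$. This proves (i).

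(ii) Let $e=\frac12\xi^2+f|x|$ and $X=e/f$. Then $\dot e=\dot f|x|+O(e)$, because $|\xi\alpha|\le C|\xi||x|\le Ce$. From \eqref{e:gallery},
\[
e\le C(|x|+|\xi|),\qquad e\le CX,\qquad |x|\le X\le C\sqrt e,\qquad \xi^2\le2e .
\]
If $\tau$ is constant, $e$ varies by a bounded factor on $I$. Otherwise $f$ is monotone. In the direction of time in which $f$ decreases we have $\dot e\le Ce$. In the other direction we have $\dot X\le CX$, since $|x|\le X$. Starting from the time at which $|x|+|\xi|=\phi$, we get $e+X\le C\sqrt\phi$ on all of $I$. This gives (ii).
\end{proof}

\subsection{Proof of Proposition~\ref{p:flow}}

Away from $\G$ the flow is Lipschitz for short times. By compactness, we can choose $\U$ and $T_0$ so that every ray we consider either stays at a fixed distance from $\G$ or is covered by Lemma~\ref{l:split}. Only the second case needs an argument.

(a) By \eqref{e:jump}, an interval with at most one crossing costs a factor $C/\phi$. With Lemmas~\ref{l:split} and~\ref{l:gallery}(i), the linearized flow is bounded by $\phi^{-C}$ along any ray staying at distance $\phi/2$ from $\G$. Integrate this bound along segments issued from $\rho$. If $C_0$ is large, a continuity argument shows that all rays from $B(\rho,\phi^{2C_0})$ stay within $\phi/2$ of the ray from $\rho$, and (a) follows.

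(b) Take a common refinement of the splittings of $\gamma_1$ and $\gamma_2$, and cut also at the isolated crossings. We get boundedly many intervals. On each of them, each ray either has no interior crossing or is in a gallery. It suffices to prove a H\"older estimate on one such interval $I$. Let $\delta$ be the distance at its initial time, which we may assume small. Since the speed is bounded, we may assume that $|I|$ exceeds any fixed positive power of $\delta$ that occurs below.

Suppose first that neither ray crosses, and reflect them so that $x_1,x_2\ge0$. If the initial points are $C\delta$-close, we use the smooth flow of $M$. Otherwise they are close only after applying $\iota$, so that initially
\[
x_1+x_2+|\xi_1+\xi_2|+|w_1-w_2|\le C\delta .
\]
One of the two rays then has $\xi\le-|\xi_1|+C\delta$. It stays in $\{x\ge0\}$ for a time $\sqrt\delta$ with $\ddot x$ bounded, which forces $|\xi_1|\le C\sqrt\delta$. So the initial points are $C\sqrt\delta$-close, and we conclude as before.

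Suppose now that $I$ is a gallery for $\gamma_1$, and let $\phi=\min_I(|x_1|+|\xi_1|)$. If $\phi\ge\delta^{1/(4C_0)}$, part (a) bounds the distance by $C\sqrt\delta$. Otherwise Lemma~\ref{l:gallery}(ii) gives $|x_1|+|\xi_1|\le\delta'$ on $I$, where $\delta'=C\delta^{1/(16C_0)}$. There are two cases.
\begin{itemize}
\item If $I$ is also a gallery for $\gamma_2$, the same lemma gives $|x_2|+|\xi_2|\le C\delta'^{1/4}$ on $I$. Gronwall's lemma then gives $|w_1-w_2|\le C\delta'^{1/4}$.
\item If $\gamma_2$ does not cross, say $x_2\ge0$, then $f(w_1)>0$ implies
\[
\ddot x_2\le C(x_2+|w_1-w_2|),\qquad |\dot w_1-\dot w_2|\le C(\delta'+x_2+|w_1-w_2|).
\]
Hence $x_2+|w_1-w_2|\le C\delta'$ on $I$. Since $\ddot x_2$ is bounded, interpolation gives $|\xi_2|\le C\sqrt{\delta'}$.
\end{itemize}
In all cases the distance on $I$ is bounded by a fixed power of $\delta$. \qed

\section{From classical propagation to lower resolvent bounds}\label{s:quasi}

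\subsection{Quantization in Hilbert--Schmidt norm}

Let $P=-\frac{h^2}2\Delta$ on $L^2(\tM,dv)$, where $dv$ is the Riemannian measure. This operator is selfadjoint on $H^2(\tM)$ and commutes with the projection $\Pi$ onto functions that are odd under $\iota$. We write $\hs{A}=(2\pi h)^{n/2}\|A\|_{HS}$. Norms of symbols are taken in $L^2(T^*\tM)$.

\begin{lemma}\label{l:HS}
Let $a$ be supported in $\{|\zeta|\le2\}$, and assume that $a$ and $H_pa$ have Lipschitz norms at most $\Lambda$. There is an operator $A$ with smooth kernel such that, up to errors $O(\Lambda h^{1/8})$,
\[
\hs{\Pi A}=2^{-1/2}\|a\|,\qquad \hs{h^{-1}[P,A]}=\|H_pa\|,\qquad \hs{(P-\tfrac12)A}=\|(p-\tfrac12)a\|.
\]
The functions in the range of $A$ are supported within $Ch^{1/4}$ of the projection of $\supp a$.
\end{lemma}

\begin{proof}
Put $\sigma=h^{1/4}$. Take a partition of unity $(\chi_l)$ subordinate to charts, and cutoffs $\chi_l'$ equal to one near $\supp\chi_l$. In the $l$-th chart, let $\varrho$ be the density of $dv$, which is Lipschitz. Let $c_l$ be the mollification of $\chi_la/\varrho$ at scale $\sigma$ in $(z,\zeta)$. Then $|\partial^\alpha c_l|\le C_\alpha\Lambda\sigma^{1-|\alpha|}$ for $|\alpha|\ge1$. Define $A$ by its kernel with respect to $dv$:
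\[
A(z,z')=\sum_l(2\pi h)^{-n}\chi_l'(z')\int e^{i(z-z')\cdot\zeta/h}c_l(z,\zeta)\,d\zeta .
\]
This kernel is smooth, and it is $O(\Lambda h^\infty)$ when $z,z'$ are at distance at least $\sigma$. The kernel of $[P,A]$ is $(P_z-P_{z'})A(z,z')$.

Consider first $z$ in the layer $\mathcal N=\{|x|\le C\sigma\}$. Write one term of $A$ as $h^{-n}\chi_l'(z')k(z,v)$ with $v=(z-z')/h$. The principal coefficients of $P$ are Lipschitz and the others are bounded. So the corresponding term of $h^{-1}[P,A]$ is bounded by
\[
Ch^{-n}\Big(\langle v\rangle\sum_{|\alpha|\le2}|\partial_v^\alpha k|+\sum_{|\alpha|\le1}|\partial_z\partial_v^\alpha k|+h|\partial_z^2k|\Big).
\]
By Plancherel's theorem, the bracket has norm $O(\Lambda)$ in $L^2(dv)$. The layer therefore contributes $O(\Lambda\sigma^{1/2})$ to $\hs{h^{-1}[P,A]}$. The same bound holds for its contribution to the other five norms in the statement.

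For $z\notin\mathcal N$, only points $z'$ on the same side of the boundary matter, and there the metric is smooth. The usual calculus shows that $A$, $ih^{-1}[P,A]$ and $PA$ have symbols $a_\sigma=\sum_l\varrho c_l$, $H_pa_\sigma$ and $pa_\sigma$, up to $O(\Lambda h\sigma^{-2})$. Outside $\mathcal N$, the field $H_p$ commutes with mollification of Lipschitz functions up to $O(\Lambda\sigma)$. Also $H_p(\chi_la/\varrho)$ is $C\Lambda$-Lipschitz on each side. Hence $a_\sigma=a+O(\Lambda\sigma)$ and $H_pa_\sigma=H_pa+O(\Lambda\sigma)$ outside $\mathcal N$.

Plancherel's theorem now gives the last two claims, together with $\hs A=\|a\|+O(\Lambda h^{1/8})$. Finally, for $z\notin\mathcal N$ the functions $A(z,\cdot)$ and $A(\iota z,\cdot)$ have disjoint supports up to $O(\Lambda h^\infty)$. This gives the first claim.
\end{proof}

\subsection{From a ball of rays to a quasimode}

\begin{proposition}\label{p:ball}
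Let $1\le T\le\log(1/h)$, and let $B\subset T^*\tM$ be a closed ball of radius $r\ge h^{1/(20n+20)}$ on which $p=\frac12+o(1)$. Assume that, for $0\le t\le T$, the flow $\varphi_t$ is defined on $B$, and that $\varphi_t$ and its inverse have local Lipschitz constants at most $1/r$.

Then, for small $h$, there are $s=(1+o(1))/h$ and a nonzero $u\in C^\infty(M)$, vanishing on $\partial M$, with
\[
\|(\Delta+s^2)u\|\le CsT^{-1}\|u\|.
\]
The function $u$ is supported within $Ch^{1/4}$ of the projection to $M$ of $\bigcup_{0\le t\le T}\varphi_t(B)$.
\end{proposition}

\begin{proof}
Let $a_0=(1-\operatorname{dist}(\cdot,\rho)/r)_+$, where $\rho$ is the centre of $B$. Let $a_t=a_0\circ\varphi_{-t}$, extended by zero outside $\varphi_t(B)$. Fix $\psi\in C_c^\infty((0,1);[0,1])$ equal to one on $[\frac13,\frac23]$, and set
\[
a=\int\psi(t/T)a_t\,dt,\qquad\text{so that}\qquad H_pa=\frac1T\int\psi'(t/T)a_t\,dt .
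\]
Both functions have Lipschitz norm at most $\Lambda=CTr^{-2}$. The $a_t$ are nonnegative, and $\langle a_t,a_{t'}\rangle$ depends only on $t-t'$. Consequently
\[
\|H_pa\|\le\frac CT\Big\|\int_0^Ta_t\,dt\Big\|\le\frac{3C}T\Big\|\int_{T/3}^{2T/3}a_t\,dt\Big\|\le\frac{3C}T\|a\|.
\]
Also $\|a\|\ge c\|a\|_{L^1}\ge cr^{2n}$, so that $\Lambda h^{1/8}=o(\|a\|/T)$.

Let $A$ be given by Lemma~\ref{l:HS}, and let $(e_j)$ be an orthonormal basis with $Pe_j=E_je_j$. The functions $u_j=\Pi Ae_j$ are smooth and odd, and they satisfy $(P-E_j)u_j=\Pi[P,A]e_j$. The lemma gives
\[
\sum_j\|(P-E_j)u_j\|^2\le\frac{Ch^2}{T^2}\sum_j\|u_j\|^2,\qquad
\sum_j\|(P-\tfrac12)u_j\|^2=o(1)\sum_j\|u_j\|^2 .
\]
So some nonzero $u_j$ satisfies both $\|(P-E_j)u_j\|\le C'hT^{-1}\|u_j\|$ and $\|(P-\frac12)u_j\|=o(1)\|u_j\|$. In particular $E_j=\frac12+o(1)$. Take $u=u_j|_M$ and $s=\sqrt{2E_j}/h$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:quasi} and~\ref{t:lower} and of Corollary~\ref{c:obstacle}}

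\begin{proof}[Proof of Theorem~\ref{t:quasi}]
Take $h=2/(3\lambda)$, and apply Proposition~\ref{p:flow} to the preimage of $\K$ in $T^*\tM$.

We first note that, for $T\ge1$,
\begin{equation}\label{e:vol}
\operatorname{vol}\{\rho:\ \text{the trajectory of $\rho$ comes within $\phi$ of $\G$ before time }T\}\le CT\phi .
\end{equation}
Indeed, consider the last time in $\phi\mathbb N$ before the first such approach. At that time the trajectory lies in the $C\phi$-neighbourhood of $\G$. This neighbourhood has volume $O(\phi^2)$, the flow preserves volume, and there are $O(T/\phi)$ such times.

In particular almost every point starts a ray. A locally uniform limit of generalized geodesics is a generalized geodesic, and generalized geodesics are unique as long as they meet only glancing points of finite order \cite{MS}, \cite[\S24.3]{Ho}. Hence Proposition~\ref{p:flow}(b) remains true when $\gamma_1$ is a piece of $\gamma$.

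Assume (H1), and set
\[
\delta=\exp\big(-\sqrt{\log(1/h)}\big),\qquad \phi=\delta^{2n+1},\qquad T=\frac{T_0\log\log(1/h)}{8\log(1/\nu)} .
\]
By \eqref{e:vol}, there is a point $\rho$ within $\delta$ of $\gamma(0)$ whose ray stays at distance at least $\phi$ from $\G$ up to time $T$. Iterating Proposition~\ref{p:flow}(b), we find that for $0\le t\le T$
\[
d(\varphi_t\rho,\gamma(t))\le C\delta^{\nu^{1+T/T_0}}\le C\exp\big(-(\log(1/h))^{1/4}\big).
\]
In particular this ray stays in $\U$. Iterating Proposition~\ref{p:flow}(a), we see that the ball of radius $r=\phi^{CT}$ about $\rho$ satisfies the assumptions of Proposition~\ref{p:ball}, and that its images stay within $\phi$ of $\varphi_t\rho$. Since $r=h^{o(1)}$, the first statement follows.

Assume (H2). Take $\delta=h^{c_1}$ and $T=c_2\log(1/h)$, with $0<c_2\ll c_1\ll1$. If $\K$ does not meet $\G$, the flow is $Ce^{CT}$-Lipschitz near $\gamma$, and we apply Proposition~\ref{p:ball} to the ball of radius $\delta$ about $\gamma(0)$.

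Otherwise $\K$ contains a glancing point $(0,0,w_0)$. Its forward trajectory lies in $\K$, so it is a geodesic $w_0(t)$ of $\partial M$ along which $f\ge c>0$. Near this geodesic, \eqref{e:gallery} holds with $\tau=1$. The inequalities \eqref{e:adiab} use only these pointwise bounds. So for rays starting within $\delta^3$ of $(x,\xi,w)=(0,\delta,w_0)$, and for $t\le T$,
\[
c\delta^2e^{-CT}\le E\le C\delta^2e^{CT},\qquad |w-w_0(t)|\le C\delta^2e^{CT},
\]
and the linearized flow and its inverse are bounded by $\delta^{-C}e^{CT}$. Proposition~\ref{p:ball} applies to a ball whose radius is a fixed power of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $u,s$ be given by Theorem~\ref{t:quasi}. Put $T=\log\log\lambda$ in the first case and $T=\log\lambda$ in the second. The modulus of continuity of $b$ gives $b\le C/T$ on $\supp u$. For $U=(u,isu)$ we have
\[
(is-\A)U=\big(0,(-\Delta-s^2+isb)u\big).
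\]
The right-hand side has norm at most $Cs\|u\|/T\le C\|U\|/T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:obstacle}]
After its first contact with $\mathcal O$, the trapped ray stays in the convex hull of $\mathcal O$. Apply Theorem~\ref{t:quasi} in a large ball with $\mathcal O$ removed. The quasimode $u$ is supported where $\chi=1$, so $u=\chi R(s)\chi(-\Delta-s^2)u$.
\end{proof}

\section{A domain with double logarithmic resolvent growth}\label{s:example}

\subsection{The domain and the stationary estimate}

Write $z=(x,y)$ for points of $\R^2$, and let $L=100$. Let $\Omega\subset\{0<x<2L\}$ be a smooth bounded convex domain containing $(0,2L)\times[-2L,2L]$. Let $M$ be $\overline\Omega$ minus the open unit discs centred at $c_1=(L/2,-1)$ and $c_2=(3L/2,1)$. Put
\[
b(z)=b_0(y)\,b_1(|z-c_1|)\,b_1(|z-c_2|).
\]
Here $b_0,b_1\ge0$ are smooth, $b_0$ vanishes exactly on $[-y_*,y_*]$, and $b_1$ vanishes exactly on $[0,3]$ and equals one on $[4,\infty)$. The small constant $y_*>0$ is fixed below.

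The segment $\{y=0\}$ carries an undamped periodic ray. Its only glancing points are on the two discs, where $f\ne0$. The lower bound in Theorem~\ref{t:example} thus follows from Theorem~\ref{t:lower}. By Lemma~\ref{l:gen} and complex conjugation, the upper bound follows from the next statement. We write $T_h=\log\log(1/h)$.

\begin{proposition}\label{p:stat}
For small $h$, if $u\in H^2\cap H^1_0(M)$ and $(-h^2\Delta-1-ihb)u=hF$, then $\|u\|\le CT_h\|F\|$.
\end{proposition}

We set
\[
\mathcal D=\|\sqrt b\,u\|,\qquad \mathcal R=\|F\|+h^{1/2}\|u\| .
\]
Pairing the equation with $u$ gives $\mathcal D^2\le\|F\|\|u\|$.

In the strip $|y|<2L$, extend $u$ and $F$ by odd reflection across the vertical walls, and $b$ by even reflection. We get a $4L$-periodic solution outside the unit discs with centres
\[
c_j=(x_j,-\sigma_j),\qquad x_j=(j-\tfrac12)L,\qquad
\sigma_j=\begin{cases}+1,&j\equiv0,1\pmod 4,\\-1,&j\equiv2,3\pmod 4.\end{cases}
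\]
The damping vanishes in the balls $B_j=B(c_j,3)$. All objects below are defined equivariantly under translation by $4L$, so all estimates are uniform in $j$.

\subsection{Scattering by one disc}

Let $\omega=(\cos\theta,\sin\theta)$. For $g\in L^2(\mathbb S^1)$ put
\[
\E g(z)=(2\pi h)^{-1/2}\int e^{iz\cdot\omega/h}g(\theta)\,d\theta .
\]
We identify $(\theta,\ell)\in T^*\mathbb S^1$ with the oriented line of direction $\omega$ and equation $y\cos\theta-x\sin\theta=-\ell$. Let $A$ be a compactly microlocalized pseudodifferential operator on $\R^2$. By stationary phase, $\E^*A^*A\E$ is pseudodifferential on $\mathbb S^1$, and its principal symbol is a constant times the integral of $|\sigma(A)|^2$ along the line. So, up to $O(h^{1/2}\|g\|)$, microlocal $L^2$ bounds for $g$ near a line are equivalent to microlocal bounds for $\E g$ near any one point of that line.

Define
\[
y_j=-\ell+x_j\sin\theta,\qquad q_j=\sigma_jy_j+\cos\theta-1 .
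\]
For nearly horizontal lines directed to the right, $q_j$ is the clearance between the line and the $j$-th disc, and it is negative when the line hits the disc. It is the symbol of
\[
Q_j=e^{-ic_j\cdot\omega/h}(-\sigma_jhD_\theta-1)e^{ic_j\cdot\omega/h},
\]
whose spectrum is $h\mathbb Z-1$. The scattering operator of the disc is the unitary operator
\[
S_j=\mathsf s(Q_j),\qquad \mathsf s(hm-1)=-H^{(2)}_m(1/h)\big/H_m^{(1)}(1/h).
\]
The uniform asymptotics of Bessel functions \cite[Ch.~11]{Ol} give, for $h^{3/5}\le|q|\le\frac12$,
\begin{equation}\label{e:bessel}
\mathsf s(q)=\begin{cases}1+O(h^{1/10}),&q>0,\\ -ie^{-2i\Phi(q)/h}+O(h^{1/10}),&q<0,\end{cases}
\end{equation}
where $\Phi(0)=0$ and $\Phi'(q)=-\arccos(1+q)$. We need nothing about $\mathsf s$ for $|q|\le h^{3/5}$ except that $|\mathsf s|=1$.

Fix the following smooth cutoffs, with values in $[0,1]$:
\begin{itemize}
\item $\psi$ is supported in $(-\frac12,\frac12)$ and equals one on $[-\frac13,\frac13]$;
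\item $\kappa_\pm(q)$ vanishes for $\pm q\le1$ and equals one for $\pm q\ge2$;
\item $\Theta_\eps$ is multiplication by $\vartheta(\theta/\eps)$, where $\vartheta$ is supported in $[-2,2]$ and equals one on $[-1,1]$.
\end{itemize}

\begin{lemma}\label{l:kick}
If $h^{3/5}\le a\le\frac12$ and $\eps\le\sqrt a/4$, then
\[
\|\Theta_\eps S_j\kappa_-(Q_j/a)\psi(Q_j)\Theta_\eps\|=O(h^{1/10}).
\]
\end{lemma}

\begin{proof}
Replace $\mathsf s$ by its main term in \eqref{e:bessel}. Up to unimodular factors, the kernel is then a sum over $m$, with $q=hm-1\in[-\frac12,-a]$, of terms with phase $\pm m(\theta-\theta')-2\Phi(q)/h$. Here $|\theta-\theta'|\le4\eps\le\sqrt{|q|}$, while $2\sqrt{2|q|}\le2|\Phi'(q)|\le2\pi/3$. So the derivative of the phase in $m$ is at distance at least $\sqrt{|q|}$ from $2\pi\mathbb Z$. After Poisson summation, each integration by parts gains a factor $h|q|^{-3/2}\le h^{1/10}$.
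\end{proof}

\subsection{Reduction to a product of scattering operators}

Let $\eps_0=10^{-4}$. Choose $\chi_j\in C_c^\infty(T^*\mathbb S^1;[0,1])$ supported in $\{|\theta|,|y_j|<\eps_0\}$ and equal to one on $\{|\theta|,|y_j|\le\eps_0/2\}$, with $\sqrt{1-\chi_j}$ smooth. On its support, $|q_j|,|q_{j+1}|\le\frac14$. We take $y_*$ so small that the following holds.
\begin{itemize}
\item[(G)] If a straight segment leaves one of the balls $B_i$ and reaches another one without meeting $\{b>0\}$, then it joins two consecutive balls $B_j,B_{j+1}$ inside the strip $|y|\le y_*$. Its line, directed to the right, lies in the interior of $\{\chi_j=1\}$.
\end{itemize}

Let $\tilde b_j$ be the restriction of $b$ to $x_j<x<x_{j+1}$, multiplied by a cutoff in $y$ that is supported in $|y|<1$ and equal to one for $|y|\le\frac12$. This function is smooth, since $b$ vanishes in the balls. Let $\beta_j(\theta,\ell)$ be half its integral along the line $(\theta,\ell)$. Define $\Gamma_j$ and $G_j$ as selfadjoint quantizations of $\chi_je^{-\beta_j}$ and $\sqrt{1-\chi_j}$. By G\aa rding's inequality,
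\begin{equation}\label{e:garding}
\Gamma_j\ge-Ch,\qquad \Gamma_j^2+G_j^2\le1+Ch .
\end{equation}

\begin{lemma}\label{l:reduce}
There are $g_j\in L^2(\mathbb S^1)$, with $\|g_{j+4}\|=\|g_j\|$, such that
\begin{gather}
\|u\|\le C\Big(\sum_{j=1}^4\|g_j\|+\mathcal D+\mathcal R\Big),\label{e:F1}\\
g_{j+1}=\Gamma_jS_jg_j+G_jw_j+r_j,\qquad \|w_j\|\le C(\mathcal D+\mathcal R),\quad\|r_j\|\le C\mathcal R.\label{e:F2}
\end{gather}
\end{lemma}

\begin{proof}
We use two standard facts. The first is the nontrapping estimate $\|\chi R(1/h)\chi\|\le Ch$ outside a single disc. The second is interior propagation of singularities \cite[Appendix~E]{DZ}: a microlocal $L^2$ bound on $u$ propagates in both directions along any segment that avoids the boundary, with error $O(\mathcal R)$. Away from $\{|\zeta|=1\}$, the function $u$ is microlocally $O(\mathcal R)$ by ellipticity.

\emph{Definition of $g_j$.} Subtract from $u$ the outgoing solution outside the $j$-th disc with source $hF1_{B_j}$. It has size $O(\|F\|)$ in $B_j$. In polar coordinates $(r,\varphi)$ about $c_j$, what remains in $B_j$ is
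\[
\sum_m\alpha_m\big(H_m^{(2)}(r/h)+\mathsf s(hm-1)H^{(1)}_m(r/h)\big)e^{im\varphi}.
\]
For $h|m|\le\frac32$ and $2<r<3$, the Hankel functions have WKB expansions with amplitudes of size $h^{1/2}$. Those of the first kind are microlocally outgoing, and those of the second kind are incoming. Define
\[
g_j=2\Big(\frac h{2\pi}\Big)^{1/2}e^{-ic_j\cdot\omega/h}\sum_m\psi(-\sigma_jhm-1)\,i^{-m}\alpha_me^{im\theta}.
\]
Then $\|g_j\|\le C(\|u\|+\|F\|)$. Recall that $2J_m=H_m^{(1)}+H_m^{(2)}$, and that $\E$ maps $e^{-ic_j\cdot\omega/h}e^{im\theta}$ to $(2\pi/h)^{1/2}i^mJ_m(r/h)e^{im\varphi}$. Let $\psi_j$ denote the multiplier $\psi(-\sigma_jhD_\varphi-1)$. In the annulus $2<r<3$ we obtain, microlocally and up to $O(\mathcal R)$,
\begin{equation}\label{e:inout}
\psi_ju=\E g_j\ \text{ at incoming points},\qquad \psi_ju=\E S_jg_j\ \text{ at outgoing points}.
\end{equation}
The operator $\psi_j$ is microlocally the identity on lines with $|q_j|\le\frac14$.

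\emph{Control by the damping.} The function $g_{j+1}$ is microlocalized in $|q_{j+1}|\le\frac12$. Take a line in this set and in $\supp(1-\chi_j)$, and follow it backwards from an incoming point of the annulus. It meets $\{b>0\}$ before reaching another ball. This follows from (G), because lines directed to the left within the strip have $q_{j+1}$ close to $-2$. By propagation and \eqref{e:inout}, the function $w_j:=G_jg_{j+1}$ satisfies $\|w_j\|\le C(\mathcal D+\mathcal R)$.

\emph{Transport.} Insert the amplitude $\exp\big(-\frac12\int_0^\infty\tilde b_j(z-t\omega)\,dt\big)$ in the integral defining $\E S_jg_j$. The resulting function solves the homogeneous damped equation up to $O(h^2\|g_j\|)$ along the lines of $\supp\chi_j$ between the two discs. By \eqref{e:inout}, it agrees microlocally with $u$ on these lines in the $j$-th annulus, up to $O(\mathcal R)$. By propagation, the same is true in the next annulus. There it equals $\E\Op(e^{-\beta_j})S_jg_j+O(h\|g_j\|)$ microlocally. Hence
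\[
\Op(\chi_j)g_{j+1}=\Gamma_jS_jg_j+O(\mathcal R).
\]
Since $\Op(\chi_j)+G_j^2=1+O(h)$, this proves \eqref{e:F2}.

\emph{Proof of \eqref{e:F1}.} For $|y|\ge10$ the damping is bounded below. Consider a unit covector over a point with $|y|\le10$ that lies outside the balls $B(c_j,2)$. By (G), either it is joined to $\{b>0\}$ by a segment avoiding the discs, or it lies on a segment joining two consecutive balls. In the second case, since $u$ is odd in $x$, we may assume that the segment is directed to the right. Then $u$ is controlled there by some $\|g_j\|$, by \eqref{e:inout} and propagation. This proves \eqref{e:F1} outside the balls $B(c_j,2)$. Inside them, apply the nontrapping estimate to $u$ multiplied by a cutoff whose gradient is supported in the annulus.
\end{proof}

\subsection{Loss of energy after $\log\log(1/h)$ discs}

\begin{lemma}\label{l:chain}
There are integers $J=J_h\in4\mathbb N$ with $J\le CT_h$ such that
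\[
\limsup_{h\to0}\|\Gamma_JS_J\cdots\Gamma_1S_1\|<1 .
\]
\end{lemma}

\begin{proof}
Call \emph{chain} a product $C_JS_J\cdots C_1S_1$ with $C_j=\Gamma_j\Theta_{\eps(j)}$ and $h^{9/20}\le\eps(j)\le\eps_0$. Up to $O(h^\infty)$, the product in the statement is the chain with all $\eps(j)=\eps_0$. Every factor has norm at most $1+Ch$.

We use the calculus of symbols that lose $h^{-9/20}$ per derivative. In it, operators compose like their symbols up to $O(h^{1/10})$. Since $C_j$ is microlocalized where $|q_j|,|q_{j+1}|\le\frac14$, we may insert the cutoffs $\psi(Q_j)$ and $\psi(Q_{j+1})$ next to it.

\medskip\noindent\textbf{Step 1: squaring one angular cutoff.} Suppose that $\eps(i)\le\eps$ for $|i-j|\le5$, and that $a:=\max(200\eps^2,h^{9/20})\le\eps(j)$. We claim that replacing $\eps(j)$ by $a$ changes the chain by $O(h^{1/10})$.

In the difference of the two chains, $C_j$ is replaced by an operator whose symbol $c$ is supported in $a\le|\theta|\le2\eps$. On this set, $(y_i)$ is an arithmetic progression with step $L|\sin\theta|\ge50a$, and $|q_i-\sigma_iy_i|\le a$. At most one index has $|y_i|<10a$. So either all $i>j$, or all $i\le j$, satisfy $|q_i|\ge9a$.

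Among five consecutive indices, $\sigma_i$ changes sign at least twice and $y_i$ at most once. Hence one of these five $q_i$ is negative. It follows that at each point of $\supp c$, at least one of the functions
\[
\Psi_+=\sum_{k=1}^5\kappa_-\Big(\frac{q_{j+k}}a\Big)\prod_{i=1}^{k-1}\kappa_+\Big(\frac{q_{j+i}}a\Big),\qquad
\Psi_-=\sum_{k=0}^4\kappa_-\Big(\frac{q_{j-k}}a\Big)\prod_{i=0}^{k-1}\kappa_+\Big(\frac{q_{j-i}}a\Big)
\]
equals one. Therefore $c=c\Psi_++c(1-\Psi_+)\Psi_-$.

Consider the $k$-th term of $c\Psi_+$. Its symbol is supported where $q_{j+1},\dots,q_{j+k-1}\ge a$ and $q_{j+k}\le-a$. By \eqref{e:bessel}, the operators $S_{j+1},\dots,S_{j+k-1}$ act on it successively as the identity, up to $O(h^{1/10})$. The intermediate factors $C_{j+i}$ preserve its support. We are left with $C_{j+k}S_{j+k}\Op(c')$, where $c'$ is supported in $\{|\theta|\le2\eps,\ -\frac14\le q_{j+k}\le-a\}$. This is $O(h^{1/10})$ by Lemma~\ref{l:kick}, applied with the parameters $2\eps$ and $a/2$.

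The terms of $c(1-\Psi_+)\Psi_-$ are treated in the same way, using the factors on their right. This proves the claim.

\medskip\noindent\textbf{Step 2: iteration.} Define $\eps_{k+1}=\max(200\eps_k^2,h^{9/20})$. This sequence reaches $h^{9/20}$ after $O(T_h)$ steps. At round $k$, use Step~1 to lower $\eps(j)$ from $\eps_k$ to $\eps_{k+1}$ at all positions at distance more than $5(k+1)$ from the ends. The total error is $O(T_h^2h^{1/10})$.

With $J\asymp T_h$ large enough, a central block of the chain then has all $\eps(j)=\eps:=h^{9/20}$. By periodicity, it suffices to show that
\begin{equation}\label{e:block}
\limsup_{h\to0}\|C_5S_5\cdots C_1S_1C_0\|<1\qquad\text{for }C_j=\Gamma_j\Theta_\eps .
\end{equation}

\medskip\noindent\textbf{Step 3: the discs become knife edges.} Let $\Pi_j=1_{(0,\infty)}(Q_j)$. In \eqref{e:block} we may replace each $S_j$ by $\Pi_j$, up to $o(1)$. To see this, put $a=h^{3/5}$ and split the spectrum of $Q_j$ with $\kappa_\pm(Q_j/a)$.
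\begin{itemize}
\item The part $Q_j\ge a$ is transmitted, by \eqref{e:bessel}.
\item The part $Q_j\le-a$ is negligible, by Lemma~\ref{l:kick}.
\item The part $|Q_j|\le2a$ involves $O(a/h)$ eigenfunctions of constant modulus. Hence $\|1_{|Q_j|\le2a}\Theta_{2\eps}\|^2\le Ca\eps/h=Ch^{1/20}$.
\end{itemize}

The block is now a product of operators $\Pi_j$, $\Gamma_j$ and $\Theta_\eps$. They are selfadjoint, with spectrum in $[-Ch,1+Ch]$. If \eqref{e:block} fails, then along a sequence $h\to0$ there are unit vectors $v$ that are fixed up to $o(1)$ by each of these factors. We may assume that $v$ is supported in $|\theta|\le2\eps$, and view it as a function on $\R$.

On this support,
\[
c_j\cdot\omega=x_j-x_j\theta^2/2-\sigma_j\theta+o(h).
\]
Moreover, for such functions, the sum of the squared Fourier transform over the integers of a half-line differs from the corresponding integral by $O(\eps)$. Thus $v$ is fixed up to $o(1)$ by the spectral projections of $\sigma_j(-hD_\theta+x_j\theta)$ onto $(0,\infty)$ in $L^2(\R)$.

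Take $j=1,3,5$, for which $\sigma_j=+1,-1,+1$. Put $Y=-hD_\theta+x_3\theta$ and $\Xi=2L\theta$. The three operators are then $Y-\Xi$, $-Y$ and $Y+\Xi$, and $[Y,\Xi]=2iLh$. Dividing by $\sqrt{2Lh}$ does not change the projections. After a unitary conjugation, this contradicts Lemma~\ref{l:three}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t:example}}

Iterating \eqref{e:F2} gives
\[
g_{J+1}=\Gamma_JS_J\cdots\Gamma_1S_1g_1+v_{J+1}+O(J\mathcal R),
\]
where $v_1=0$ and $v_{j+1}=\Gamma_jS_jv_j+G_jw_j$. By \eqref{e:garding},
\[
\|v_{j+1}\|^2\le(1+Ch)\big(\|v_j\|^2+\|w_j\|^2\big).
\]
Hence $\|v_{J+1}\|\le C\sqrt J(\mathcal D+\mathcal R)$. This square root gain for sources away from the trapped set is the one familiar from \cite{DV}.

Since $\|g_{J+1}\|=\|g_1\|$, Lemma~\ref{l:chain} yields $\|g_1\|\le C(\sqrt J\,\mathcal D+J\mathcal R)$. The same bound for $g_2,g_3,g_4$ follows from \eqref{e:F2}. With \eqref{e:F1} and $\mathcal D^2\le\|F\|\|u\|$, we arrive at
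\[
\|u\|\le C\big(T_h\|F\|\|u\|\big)^{1/2}+CT_h\|F\|+CT_hh^{1/2}\|u\| .
\]
For small $h$ this gives $\|u\|\le CT_h\|F\|$. Proposition~\ref{p:stat}, and with it Theorem~\ref{t:example}, is proved. \qed

\appendix
\section{Two elementary lemmata}

The first lemma is an uncertainty principle for three half-planes with empty intersection. It is close in spirit to Tsirelson's problem on the sign of the position of a harmonic oscillator \cite{Ts}.

\begin{lemma}\label{l:three}
On $L^2(\R_y)$ let $Y=y$ and $\Xi=-i\partial_y$. Let $\Pi_a,\Pi_b,\Pi_c$ be the spectral projections of $Y-\Xi$, $-Y$ and $Y+\Xi$ onto $(0,\infty)$. There is no sequence of unit vectors $v_k$ such that $\Pi v_k-v_k\to0$ for all three projections $\Pi$.
\end{lemma}

\begin{proof}
Suppose that such a sequence exists. The functions
\[
F_k(t)=\big\langle\Pi_ae^{it(Y-\Xi)}\,\Pi_be^{-2itY}\,\Pi_ce^{it(Y+\Xi)}v_k,\ v_k\big\rangle
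\]
are holomorphic and bounded by one in $\{\operatorname{Im}t>0\}$, and continuous up to the real axis.

For real $t\ge0$ we have $e^{it(Y+\Xi)}v(y)=e^{it^2/2+ity}v(y+t)$. This operator preserves the range of $\Pi_b$. So all three projections can be removed from $F_k(t)$, up to an error $o(1)$ that is uniform in $t\ge0$. A direct computation gives
\[
e^{it(Y-\Xi)}e^{-2itY}e^{it(Y+\Xi)}=e^{it^2}.
\]
A weak-$*$ limit of $(F_k)$ is therefore a bounded holomorphic function in the upper half-plane with boundary values $e^{it^2}$ on $(0,\infty)$. It must equal $e^{it^2}$ everywhere. But this function is unbounded on the ray $\arg t=3\pi/4$.
\end{proof}

The second lemma is standard; compare \cite{AL}.

\begin{lemma}\label{l:gen}
Let $P_s=-\Delta-s^2+isb$ with Dirichlet conditions. For $|s|\ge1$ we have $\mathsf R(s)\le CN$, where $N=1+|s|\,\|P_s^{-1}\|_{\mathcal L(L^2)}$.
\end{lemma}

\begin{proof}
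Pairing the equation with its solution gives $\|P_s^{-1}\|_{L^2\to H^1_0}\le CN$. By duality, $\|P_s^{-1}\|_{H^{-1}\to L^2}\le CN$. If $(is-\A)(u,v)=(f_0,f_1)$, then $v=isu-f_0$ and $P_sv=isf_1+\Delta f_0$. Hence $\|v\|\le CN\|(f_0,f_1)\|$. Finally,
\[
\|\nabla u\|^2=\langle f_1-(is+b)v,u\rangle,\qquad |s|\,\|u\|\le\|v\|+\|f_0\|,
\]
which gives the same bound for $\|\nabla u\|$.
\end{proof}

\begin{thebibliography}{PSSU}\small
\bibitem[AL]{AL} N. Anantharaman and M. L\'eautaud. Sharp polynomial decay rates for the damped wave equation on the torus. \emph{Anal. PDE} 7 (2014).
\bibitem[BLR]{BLR} C. Bardos, G. Lebeau and J. Rauch. Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary. \emph{SIAM J. Control Optim.} 30 (1992).
\bibitem[BD]{BD} C. Batty and T. Duyckaerts. Non-uniform stability for bounded semi-groups on Banach spaces. \emph{J. Evol. Equ.} 8 (2008).
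\bibitem[Be]{Be} M. V. Berry. Quantizing a classically ergodic system: Sinai's billiard and the KKR method. \emph{Ann. Physics} 131 (1981).
\bibitem[BBR]{BBR} J.-F. Bony, N. Burq and T. Ramond. Minoration de la r\'esolvante dans le cas captif. \emph{C. R. Math. Acad. Sci. Paris} 348 (2010).
\bibitem[Bu]{Bu} N. Burq. Smoothing effect for Schr\"odinger boundary value problems. \emph{Duke Math. J.} 123 (2004).
\bibitem[BG]{BG} N. Burq and P. G\'erard. Condition n\'ecessaire et suffisante pour la contr\^olabilit\'e exacte des ondes. \emph{C. R. Acad. Sci. Paris} 325 (1997).
\bibitem[CS]{CS} S. N. Chandler-Wilde and S. Sadeghi. The cut-off resolvent can grow arbitrarily fast in obstacle scattering. arXiv:2508.16958.
\bibitem[CM]{CM} N. Chernov and R. Markarian. \emph{Chaotic Billiards}. AMS, 2006.
\bibitem[Ch]{Ch} H. Christianson. Semiclassical non-concentration near hyperbolic orbits. \emph{J. Funct. Anal.} 246 (2007); corrigendum, 258 (2010).
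\bibitem[DV]{DV} K. Datchev and A. Vasy. Semiclassical resolvent estimates at trapped sets. \emph{Ann. Inst. Fourier} 62 (2012).
\bibitem[DJN]{DJN} S. Dyatlov, L. Jin and S. Nonnenmacher. Control of eigenfunctions on surfaces of variable curvature. \emph{J. Amer. Math. Soc.} 35 (2022).
\bibitem[DZ]{DZ} S. Dyatlov and M. Zworski. \emph{Mathematical Theory of Scattering Resonances}. AMS, 2019.
\bibitem[GL]{GL} P. G\'erard and \'E. Leichtnam. Ergodic properties of eigenfunctions for the Dirichlet problem. \emph{Duke Math. J.} 71 (1993).
\bibitem[H\"o]{Ho} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.
\bibitem[Ik]{Ik} M. Ikawa. Decay of solutions of the wave equation in the exterior of several convex bodies. \emph{Ann. Inst. Fourier} 38 (1988).
\bibitem[La]{La} V. F. Lazutkin. The existence of caustics for a billiard problem in a convex domain. \emph{Math. USSR Izv.} 7 (1973).
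\bibitem[L\'e]{Le} M. L\'eautaud. Long time energy averages and a lower resolvent estimate for damped waves. arXiv preprint, September 2023.
\bibitem[Leb]{Leb} G. Lebeau. \'Equation des ondes amorties. In \emph{Algebraic and Geometric Methods in Mathematical Physics}, Kluwer, 1996.
\bibitem[MS]{MS} R. B. Melrose and J. Sj\"ostrand. Singularities of boundary value problems I. \emph{Comm. Pure Appl. Math.} 31 (1978).
\bibitem[Ol]{Ol} F. W. J. Olver. \emph{Asymptotics and Special Functions}. Academic Press, 1974.
\bibitem[PSSU]{PSSU} H. Primack, H. Schanz, U. Smilansky and I. Ussishkin. Role of diffraction in the quantization of dispersing billiards. \emph{Phys. Rev. Lett.} 76 (1996).
\bibitem[Sc]{Sc} E. Schenck. Energy decay for the damped wave equation under a pressure condition. \emph{Comm. Math. Phys.} 300 (2010).
\bibitem[Sh]{Sh} H. Shin. From rough local mass to logarithmic spectral ladders for damped waves. arXiv:2606.15218.
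\bibitem[Ts]{Ts} B. Tsirelson. How often is the coordinate of a harmonic oscillator positive? arXiv:quant-ph/0611147.
\bibitem[ZZ]{ZZ} S. Zelditch and M. Zworski. Ergodicity of eigenfunctions for ergodic billiards. \emph{Comm. Math. Phys.} 175 (1996).
\end{thebibliography}

\end{document}
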